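\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BW}{\mathbb{W}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\BY}{\mathbb{Y}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\RO}{\mathrm{O}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
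\newcommand{\oH}{\operatorname{H}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\otimeshat}{\mathbin{\widehat{\otimes}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemt}[thm]{Lemma}
\newtheorem{prpt}[thm]{Proposition}

\begin{document}
\title[A short proof of the Casselman--Wallach property]{A Short Proof of the
Casselman--Wallach Property for Homological Theta Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Theta lifting; Mellin transform; Casselman--Wallach representations}
\subjclass[2020]{11F27, 22E50}

\begin{abstract}
We give a short proof of the theorem of Geng and Xue that archimedean
homological theta lifts are Casselman--Wallach representations. One argument
covers all reductive dual pairs. The main tool is the Mellin transform on
Schwartz functions that vanish to a fixed finite order at the origin. It
replaces an infinite filtration on the Weil representation by a filtration
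with two steps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be $\BR$ or $\BC$, with a non-trivial unitary character $\psi$, and let
$(G',H')$ be a reductive dual pair in the isometry group of a symplectic
$F$-space $\BW$. After passing to metaplectic covers where necessary, one
obtains a pair $(G,H)$ and a smooth Weil representation $\Omega$ of
$G\times H$; see Subsection~\ref{sub:theta}.

The full theta lift of a Casselman--Wallach representation $\pi$ of $G$ is
obtained from the coinvariant space $(\Omega\otimeshat\pi^\vee)_G$ by dividing
out the closure of zero. Coinvariants are the degree zero part of the Schwartz
homology of Chen and Sun \cite{CS21}, which need not be Hausdorff in general.
Geng and Xue showed that for the Weil representation it is well behaved in
every degree. The purpose of this paper is to give a short proof of their
theorem.

\begin{thm}[{\cite[Theorem 1.1]{GX26}}]\label{thm:main}
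For every Casselman--Wallach representation $\pi$ of $G$ and every $i\ge0$, the
space
\[
\oH_i^{\CS}(G,\,\Omega\otimeshat\pi)
\]
is Hausdorff and is a Casselman--Wallach representation of $H$. If
$K\subset G$ is a maximal compact subgroup, this space vanishes for
$i>\dim(G/K)$.
\end{thm}

The alternating sum of these representations therefore makes sense in the
Grothendieck group. This Euler--Poincar\'e characteristic was introduced over
$p$-adic fields by Adams, Prasad and Savin \cite{APS17}. Geng and Wu
\cite{GW26} have computed it for archimedean pairs of Type~II.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in
\cite{GX26}. It realizes $\Omega$ as a space $S(V,\Omega_0)$ of Schwartz
functions with values in a smaller Weil representation, and separates off the
functions that vanish to infinite order at $0$. This subspace is studied by
Schwartz induction on Nash manifolds. The quotient consists of formal power
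series, and is studied by an infinite filtration and a Mittag-Leffler argument.
Both parts use a spectral sequence and a K\"unneth formula for Schwartz
homology. Pairs of Type~I and Type~II are treated separately, the latter
starting from a calculation for $(\GL_1,\GL_m)$, and the details for odd
orthogonal groups are left to the reader.

Two changes remove the need for these tools and case distinctions. We use the
functions that vanish to a fixed \emph{finite} order $k$, and we take the
homology of the dilation group \emph{before} that of the unipotent radical.
The quotient is then a finite-dimensional space tensored with $\Omega_0$. On
the subspace, for large $k$, the generator of the dilations is injective, and
the Mellin transform identifies its cokernel with smooth functions on a sphere
(Lemma~\ref{lem:mellin}). The only analysis left after that is Hadamard's
division lemma.

Here is an outline of the proof. Casselman's subrepresentation theorem and
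Shapiro's lemma reduce Theorem~\ref{thm:main} to a statement about an explicit
finite complex.

\begin{thm}\label{thm:P}
Let $P=MAN$ be a minimal parabolic subgroup of $G$, let $\fs$ be the Lie
algebra of $AN$, and let $\sigma$ be a finite-dimensional representation of
$P$. Then all homology groups of the complex
\[
(\wedge^\bullet\fs\otimes\Omega\otimes\sigma)^M
\]
are Casselman--Wallach representations of $H$.
\end{thm}

We prove this in Section~\ref{sec:pairs} by induction on $\dim A$, for all
dual pairs at once. The quotient above is covered directly by the induction
hypothesis. The complex of the subspace is either exact, or has the same
homology as a complex parabolically induced from a smaller pair. The induction
starts with compact $G$, where we use Howe's classical results.

Several ingredients come from earlier work. The reduction to principal series
and the plan of an induction along the stabilizer of a line are those of
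\cite{GX26}, although no result of that paper is used. The underlying geometry
is Kudla's \cite{Ku86}, and in degree zero our map to an induced
representation is of the kind used in the archimedean induction principle
\cite{AB95}. Lemma~\ref{lem:LES} is a form of \cite[Corollary A.11]{HT90}. The
restriction to the null cone is an elementary analogue of
\cite[Lemma 6.2.2]{AGS15}. Lemma~\ref{lem:mellin} belongs to the classical
calculus of homogeneous functions; compare \cite[Section 3.2]{Hor90}.

\section{Preliminaries and Background}

This section fixes the notation and collects the standard facts that we need.

\subsection{Casselman--Wallach representations}

All groups are almost linear Nash groups, and Lie algebras are real. A
\emph{representation} is a smooth Fr\'echet representation of moderate growth,
and morphisms are continuous. Let $G=KAN$ be a real reductive group, with
$M=Z_K(A)$ and $P=MAN$. A representation of $G$ is \emph{Casselman--Wallach} if
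its $K$-finite vectors form an admissible $(\fg,K)$-module of finite length,
or equivalently an admissible and finitely generated one. We write $\Ind$ for
unnormalized smooth induction.

\begin{lemt}[{\cite[Chapters 3, 4]{Wa88}, \cite[Chapter 11]{Wa92}}]
\label{lem:CW}\leavevmode
\begin{enumerate}
\item Morphisms between Casselman--Wallach representations have closed image.
\item The Casselman--Wallach property is preserved by closed
subrepresentations, Hausdorff quotients, completed external tensor products,
tensor products with finite-dimensional representations, and parabolic
induction.
\item \textup{(Casselman)} Every irreducible Casselman--Wallach representation
of $G$ embeds in $\Ind_P^G\sigma$ for some finite-dimensional representation
$\sigma$ of $P$.
\end{enumerate}
\end{lemt}

On Fr\'echet spaces, the completed tensor product $\otimeshat$ with a nuclear
Fr\'echet space is exact. So is taking invariants under a compact group, by
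averaging. For a parabolic subgroup $Q$ we have
$\Ind_Q^GU=(C^\infty(K)\otimeshat U)^{K\cap Q}$, so $\Ind_Q^G$ is exact too.

We write $S(V,\CE)$ for the Schwartz functions on a real vector space $V$ with
values in a Fr\'echet space $\CE$. Hadamard's lemma says that the sequences
\begin{gather}
0\to S(\BR,\CE)\xrightarrow{\ t\ }S(\BR,\CE)\to\CE\to0,\label{eq:had1}\\
0\to C^\infty(X,\CE)\xrightarrow{\ q\ }C^\infty(X,\CE)\to
C^\infty(q^{-1}(0),\CE)\to0\label{eq:had2}
\end{gather}
are exact. Here $t$ is the coordinate on $\BR$, and $q$ is a smooth real
function on a compact manifold $X$ having $0$ as a regular value. The maps are
multiplication and restriction. Commuting operators $x_1,\dots,x_r$ on a vector
space $U$ form a \emph{regular sequence} if each $x_j$ is injective on
$U/(x_1U+\dots+x_{j-1}U)$. These quotients are allowed to be zero.

\subsection{Theta correspondence}\label{sub:theta}

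General references are \cite{MVW87,Ad07}. We regard $\BW$ as a real symplectic
space, with the form $\langle\,,\rangle$ for which
$e^{\ri\langle\,,\rangle}$ is the composite of $\psi$ with the given form. By
the classification of dual pairs, $(G',H',\BW)$ is a finite product of
\emph{factors}. Each factor is built from a right vector space $W$ and a left
vector space $V$ over $D=\BR$, $\BC$ or $\BH$, in one of two ways.
\begin{itemize}
\item \emph{Type I.} The algebra $D$ carries an involution $d\mapsto\bar d$,
the identity or the usual conjugation. The spaces $W$ and $V$ are
non-degenerate $-\epsilon$-Hermitian and $\epsilon$-Hermitian, with
$\epsilon=\pm1$. Their isometry groups act on $W\otimes_DV$, with
$\langle w\otimes v,w'\otimes v'\rangle=\Re\big((w,w')\overline{(v,v')}\big)$.
\item \emph{Type II.} The groups $\GL(W)$ and $\GL(V)$ act on
$(W\otimes_DV)\oplus(W\otimes_DV)^*$. In this case we call every vector of $W$
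and of $V$ isotropic.
\end{itemize}
We allow all dimensions for $W$ and $V$, including zero.

Let $(\rho,\Omega)$ be the smooth Heisenberg representation attached to $\BW$,
so that $\rho(w)\rho(w')=e^{\ri\langle w,w'\rangle/2}\rho(w+w')$. The space
$\Omega$ is nuclear. Let $G$ and $H$ be finite central extensions of $G'$ and
$H'$. By a \emph{Weil representation} we mean any representation $\omega$ of
$G\times H$ on $\Omega$ such that
\begin{equation}\label{eq:weil}
\omega(g)\rho(w)\omega(g)^{-1}=\rho(gw),\qquad g\in G\times H,\ w\in\BW.
\end{equation}
Every splitting of $G\times H$ into the metaplectic group gives one. By Schur's
lemma, \eqref{eq:weil} determines $\omega$ up to a character. We prove
Theorems~\ref{thm:main} and~\ref{thm:P} in this generality, so there will be no
covers or normalizing characters to keep track of.

We recall the mixed model. Let $\BW=\BX\oplus\BW_0\oplus\BX^*$, where $\BX$ and
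$\BX^*$ are isotropic subspaces in duality and $\BW_0\cong\BX^\perp/\BX$ is
orthogonal to both. Let $(\rho_0,\Omega_0)$ be the Heisenberg representation
attached to $\BW_0$. Then $\Omega=S(\BX^*,\Omega_0)$, and
\begin{equation}\label{eq:heis}
(\rho(u+w)\phi)(v)=e^{\ri\langle v,u\rangle}\rho_0(w)\phi(v),\qquad
(\rho(v')\phi)(v)=\phi(v+v')
\end{equation}
for $u\in\BX$, $w\in\BW_0$ and $v,v'\in\BX^*$.

\begin{lemt}\label{lem:mixed}\leavevmode
\begin{enumerate}
\item A basis of $\BX$ acts on $\Omega$, through $d\rho$, as a regular
sequence. Evaluation at $0$ identifies $\Omega/d\rho(\BX)\Omega$ with
$\Omega_0$.
\item The stabilizer of $\BX$ in $G\times H$ acts on this quotient by a
representation $\omega_0$ which satisfies \eqref{eq:weil} for $\BX^\perp/\BX$.
Moreover,
\[
(\omega(g)\phi)(v)=\omega_0(g)\big((\rho(g^{-1}v)\phi)(0)\big).
\]
\item Let $Q$ be a parabolic subgroup of $G$ or $H$ that preserves $\BX$. If
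its unipotent radical acts trivially on $\BX^\perp/\BX$, then it acts trivially
on $\Omega_0$.
\end{enumerate}
\end{lemt}

\begin{proof}
Up to the factor $\ri$, a basis of $\BX$ acts by multiplication by coordinates
on $\BX^*$. So (1) follows from \eqref{eq:had1}, one variable at a time. Part
(2) follows from (1), \eqref{eq:weil} and the identity
$\phi(v)=(\rho(v)\phi)(0)$. In (3), the Lie algebra $\fu$ of the radical acts
by scalars by Schur's lemma. These vanish because $\fu=[\fq,\fu]$.
\end{proof}

\section{Schwartz homology and reduction step}

In this section we express Schwartz homology by Koszul complexes and deduce
Theorem~\ref{thm:main} from Theorem~\ref{thm:P}.

\subsection{Schwartz homology}

For a module $U$ over a Lie algebra $\fl$, let
$C(\fl,U)=\wedge^\bullet\fl\otimes U$ be the standard complex of Lie algebra
homology. The homology of a complex of Fr\'echet spaces carries the subquotient
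topology. A \emph{quasi-isomorphism} is a chain map that is bijective on
homology, with no topological condition.

\begin{prpt}[{\cite[Theorems 7.5 and 7.7]{CS21}}]\label{prop:CS}
There are topological isomorphisms as follows, natural in $U$.
\begin{enumerate}
\item For a representation $U$ of $G$, the space $\oH_i^{\CS}(G,U)$ is the
$i$-th homology of the relative Lie algebra complex
$(\wedge^\bullet(\fg/\fk)\otimes U)^K$.
\item For a representation $U$ of $P$, the space $\oH_i^{\CS}(G,\Ind_P^GU)$ is
the $i$-th homology of $C(\fs,U\otimes\delta_P^{-1})^M$, where $\delta_P$ is
the modular character.
\end{enumerate}
\end{prpt}

Part (2) is Shapiro's lemma followed by the analogue of (1) for $P$ and its
maximal compact subgroup $M$. We also need two standard algebraic facts.

\begin{lemt}\label{lem:koszul}
Let $U$ be a module over a finite-dimensional Lie algebra $\fl$.
\begin{enumerate}
\item Suppose that $\fl=\BR E\ltimes\fl'$ and that $E$ acts injectively on
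$C'=C(\fl',U)$. Then the projection $C(\fl,U)=C'\oplus(E\wedge C')\to C'/EC'$
is a quasi-isomorphism.
\item Suppose that a basis of an abelian ideal $\fj\subset\fl$ is a regular
sequence on $U$. Then the projection $C(\fl,U)\to C(\fl/\fj,U/\fj U)$ is a
quasi-isomorphism.
\end{enumerate}
\end{lemt}

\begin{proof}
In (1), the kernel $EC'\oplus(E\wedge C')$ is the mapping cone of the
isomorphism $E\colon C'\to EC'$, so it is exact. In (2), filter both complexes
by the number of exterior factors outside $\fj$. The filtrations are finite,
and the graded pieces of the projection are the maps
\[
\wedge^p(\fl/\fj)\otimes C(\fj,U)\to\wedge^p(\fl/\fj)\otimes U/\fj U.
\]
These are quasi-isomorphisms, since the Koszul complex of a regular sequence
has no higher homology \cite[Section 4.5]{We94}.
\end{proof}

\subsection{Reduction step}

Call a complex of representations of $H$ \emph{good} if all its homology groups
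are Casselman--Wallach representations, and in particular Hausdorff. A direct
summand of a good complex is good.

\begin{lemt}\label{lem:LES}\leavevmode
\begin{enumerate}
\item A complex of representations of $H$ is good if it has a continuous
equivariant quasi-isomorphism to a good complex.
\item Let $0\to B'\to B\to B''\to0$ be an exact sequence of complexes of
representations of $H$, and let $X_1\to X_2\to X_3\to X_4$ be consecutive terms
of its long exact sequence. If $X_1$, $X_2$ and $X_4$ are Casselman--Wallach,
then so is $X_3$. In particular, $B$ is good if $B'$ and $B''$ are.
\end{enumerate}
\end{lemt}

\begin{proof}
(1) Each homology group has a continuous bijection onto a Casselman--Wallach
representation. It is therefore Hausdorff, and the open mapping theorem
applies.

(2) Let $f\colon X\to X'$ be any arrow of the long exact sequence, and write
$X'=Z/dY$ as cycles modulo boundaries. There are a Fr\'echet space $T$, a
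continuous open surjection $p\colon T\to X$, and a continuous linear lift
$\tilde f\colon T\to Z$ of $fp$. For a connecting map, take
$T=\{b\in B_{i+1}:db\in B'_i\}$ and $\tilde f=d$. For the other arrows, take
$T$ to be the space of cycles of the source. In particular every arrow is
continuous.

Apply this to $X_2\to X_3$. The kernel $Z_0$ of $Z\to X_4$ is closed. By
exactness the map
\[
T\oplus Y\to Z_0,\qquad(t,y)\mapsto\tilde f(t)+dy,
\]
is onto, so it is a quotient map. The preimage of $dY$ is
$p^{-1}(\operatorname{im}(X_1\to X_2))\oplus Y$, which is closed by
Lemma~\ref{lem:CW}(1). Hence $dY$ is closed, and $X_3$ is a representation.
The sequence $X_2\to X_3\to X_4$ stays exact on vectors that are finite under a
maximal compact subgroup, so $X_3$ is Casselman--Wallach.
\end{proof}

The next argument is the dimension shift used in \cite{GX26}.

\begin{prpt}\label{prop:reduction}
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:P}.
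\end{prpt}

\begin{proof}
Put $h_i(\pi)=\oH_i^{\CS}(G,\Omega\otimeshat\pi)$. By
Proposition~\ref{prop:CS}(1), $h_i=0$ for $i>\dim(G/K)$, and a short exact
sequence in $\pi$ gives a short exact sequence of complexes computing $h_*$.
Let $I=\Ind_P^G\sigma$ with $\dim\sigma<\infty$. Since
$\Omega\otimeshat I=\Ind_P^G(\Omega\otimes\sigma)$, Proposition~\ref{prop:CS}(2)
and Theorem~\ref{thm:P} show that every $h_i(I)$ is Casselman--Wallach.

By descending induction on $i$, assume that $h_{i+1}(\pi)$ is
Casselman--Wallach for all $\pi$. If $\pi$ is irreducible, embed it in some $I$
and apply Lemma~\ref{lem:LES}(2) to
\[
h_{i+1}(I)\to h_{i+1}(I/\pi)\to h_i(\pi)\to h_i(I).
\]
If $\pi$ has a proper non-zero closed subrepresentation $\pi'$, use induction
on the length and apply the same lemma to
\[
h_{i+1}(\pi/\pi')\to h_i(\pi')\to h_i(\pi)\to h_i(\pi/\pi').\qedhere
\]
\end{proof}

\section{Dual pairs of both types}\label{sec:pairs}

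In this section we prove Theorem~\ref{thm:P}, which says that
$C(\fs,\Omega\otimes\sigma)^M$ is good. We begin with the base of the
induction.

\subsection{The case of compact \texorpdfstring{$G$}{G}}

\begin{lemt}\label{lem:compact}
Theorem~\ref{thm:P} holds when $G$ is compact.
\end{lemt}

\begin{proof}
Here $\fs=0$ and the complex is $(\Omega\otimes\sigma)^G$. So it is enough to
show that each $G$-isotypic subspace of $\Omega$ is a Casselman--Wallach
representation of $H$. This assertion is unaffected by finite covers and
character twists, and it passes to products. We may thus assume that there is
one factor and that $\BW\ne0$. The factor is then of Type~I, with $W$
anisotropic. Let $K_H\subset H$ be maximal compact, and let $\CP\subset\Omega$
be the corresponding Fock model. Since $\CP$ is dense, it suffices to show that
its $G$-isotypic subspaces are admissible and finitely generated
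$(\fh,K_H)$-modules.

For the pairs $(\RO(n),\Sp(2m,\BR))$, $(\RU(n),\RU(p,q))$ and
$(\Sp(n),\RO^*(2m))$, these subspaces are irreducible modules for
$G\times(\fh,K_H)$, by \cite{Ho89a} and \cite[Section 3]{Ho89b}. This gives the
assertion.

The remaining pairs are $(\RO(1,\BC),\Sp(2m,\BC))$ and $(\RO^*(2),\Sp(p,q))$.
Their isotypic subspaces are, respectively,
\[
\bigoplus_{a\equiv n\ (\mathrm{mod}\ 2)}\Sym^a(\BC^{2m})\qquad\text{and}\qquad
\bigoplus_{a-b=n}\Sym^a(\BC^{2p})\otimes\Sym^b(\BC^{2q}),
\]
for a fixed integer $n$. The non-zero summands are pairwise inequivalent
irreducible representations of $K_H$, so each sum is admissible. If there is
more than one such summand, then $H$ is non-compact. A non-zero element of
$\fh$ in the $(-1)$-eigenspace of the Cartan involution acts as multiplication
by a non-zero quadratic polynomial, plus an operator that lowers the degree.
Hence the submodule generated by one summand contains the next, and the lowest
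summand generates the sum.
\end{proof}

\subsection{A two-step corank-one filtration}

From now on $G$ is non-compact. In some factor, $W$ then contains an isotropic
vector $x\ne0$. The letters $D$, $W$, $V$ will refer to this factor, and the
other factors are carried along unchanged. Write
\[
W=W_1\oplus W_0\oplus xD.
\]
In Type~I, $W_1$ is an isotropic line not orthogonal to $x$, and $W_0$ is the
orthogonal complement of $W_1\oplus xD$. In Type~II, $W_1=0$ and $W_0$ is any
complement of $xD$.

Let $E\in\fg$ act on the three summands by $1,0,-1$. Let $\fg_j$ and $\BW_j$ be
its $j$-eigenspaces in $\fg$ and $\BW$. Then
$\BW=\BW_1\oplus\BW_0\oplus\BW_{-1}$, and we identify $\BW_{-1}=x\otimes V$
with $V$. Replacing $W$ by $W_0$ gives a pair $(G_0',H')$ with symplectic space
$\BW_0$. The centralizer $L$ of $E$ in $G$ is the preimage of
$D^\times\times G_0'$. Let $G_0\subset L$ be the preimage of $G_0'$.

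Choose a minimal parabolic subgroup $P_0=M_0A_0N_0$ of $G_0$, and let $\fs_0$
be the Lie algebra of $A_0N_0$. After conjugating $P$, we have $P_0\subset P$,
$\dim A=\dim A_0+1$, and
\[
\fs=\BR E\ltimes\fs',\qquad\fs'=\fs_0\ltimes(\fg_1\oplus\fg_2).
\]
The subspace $\fg_2$ is central in $\fs'$. The group $G_0$ acts trivially on
$V$. The subgroup $R=M\exp(\BR E)$ of $L$ acts on $V$ by scalar multiplication,
through $R/M_0\cong D^\times$.

\begin{lemt}\label{lem:linear}
Let $v\in V$ be non-zero.
\begin{enumerate}
\item The map $b\mapsto bv$ is an isomorphism from $\fg_1$ onto $W_0\otimes v$,
and the map $z\mapsto zv$ from $\fg_2$ to $\BW_1$ is injective.
\item The vector $v$ is isotropic if and only if $\langle zv,v\rangle=0$ for
all $z\in\fg_2$.
\end{enumerate}
\end{lemt}

\begin{proof}
An element $b$ of $\fg_1$ or $\fg_2$ is determined by $bx$, and it sends
$x\otimes v$ to $bx\otimes v$. For $b\in\fg_1$, the vector $bx\in W_0$ is
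arbitrary. This proves (1). In Type~II we have $\fg_2=0$, so (2) holds by our
convention. In Type~I,
$\langle zv,v\rangle=\Re\big((zx,x)\overline{(v,v)}\big)$, and $(zx,x)$ runs
through all $d\in D$ with $\bar d=\epsilon d$. If $(v,v)\ne0$, the inverse of
$\overline{(v,v)}$ is such an element. This proves (2).
\end{proof}

We use the mixed model $\Omega=S(V,\Omega_0)$ for $\BX=\BW_1$. For
$g\in L\times H$, $b\in\fg_1$ and $z\in\fg_2$, the action is
\begin{equation}\label{eq:action}
\begin{aligned}
(g\phi)(v)&=\omega_0(g)\phi(g^{-1}v),\\
(b\phi)(v)&=-d\rho_0(bv)\phi(v),\\
(z\phi)(v)&=\tfrac{\ri}{2}\langle zv,v\rangle\phi(v).
\end{aligned}
\end{equation}
This follows from Lemma~\ref{lem:mixed} and \eqref{eq:heis}, because
$\exp(-z)v=v-zv$, $\exp(-b)v=v-bv+\frac12b^2v$, and
$\langle b^2v,v\rangle=-\langle bv,bv\rangle=0$. The restriction of $\omega_0$
to $G_0\times H$ is a Weil representation.

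For $k\ge1$, let $S_k(V,\CE)\subset S(V,\CE)$ be the closed subspace of
functions whose derivatives of order less than $k$ vanish at $0$. Put
$\Omega^k=S_k(V,\Omega_0)$. By \eqref{eq:action}, it is stable under $\fs$ and
$L\times H$. Taylor expansion gives an exact sequence of representations of
$L\times H$,
\begin{equation}\label{eq:filtration}
0\to\Omega^k\to\Omega\to J_k\otimes\Omega_0\to0,
\end{equation}
where $J_k$ is the finite-dimensional space of polynomials of degree less than
$k$ on the real vector space $V$. We give $J_k\otimes\Omega_0$ the quotient
action of $\fs$.

The following lemma is the reason why a finite order of vanishing is enough.
Let $\vartheta=\sum_jv_j\,\partial/\partial v_j$ be the Euler operator on $V$.

\begin{lemt}\label{lem:mellin}
Let $\CE$ be a Fr\'echet space, and let $c\in\BC$ satisfy $k+\Re c>0$. Then the
sequence
\[
0\to S_k(V,\CE)\xrightarrow{\ \vartheta+c\ }S_k(V,\CE)\xrightarrow{\ \mu\ }
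\{f\in C^\infty(V\setminus0,\CE):(\vartheta+c)f=0\}\to0
\]
is exact, where $\mu$ is the continuous map
$\mu\phi(v)=\int_0^\infty t^{c-1}\phi(tv)\,dt$.
\end{lemt}

\begin{proof}
Let $\phi\in S_k(V,\CE)$. Every $v$-derivative of $\phi(tv)$ is $O(t^k)$ as
$t\to0$, locally uniformly on $V$. It decreases rapidly as $t\to\infty$,
locally uniformly on $V\setminus0$. The bounds are continuous seminorms of
$\phi$. So $\mu$ is continuous, and the integrals below may be differentiated
under the integral sign. The function $\mu\phi$ is homogeneous of degree $-c$,
which means that it is killed by $\vartheta+c$. We have
\begin{equation}\label{eq:ftc}
\frac{d}{dt}\big(t^c\phi(tv)\big)=t^{c-1}\big((\vartheta+c)\phi\big)(tv).
\end{equation}
Integration over $(0,1)$ shows that $\vartheta+c$ is injective. Integration
over $(0,\infty)$ shows that $\mu\circ(\vartheta+c)=0$.

Suppose that $\mu\phi=0$, and put
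\[
\eta(v)=\int_0^1t^{c-1}\phi(tv)\,dt.
\]
This function is smooth on $V$, and its derivatives of order less than $k$
vanish at $0$. By \eqref{eq:ftc}, $(\vartheta+c)\eta=\phi$. Since $\mu\phi=0$,
we also have $\eta(v)=-\int_1^\infty t^{c-1}\phi(tv)\,dt$ for $v\ne0$. This
shows that all derivatives of $\eta$ decrease rapidly at infinity. Hence
$\eta\in S_k(V,\CE)$.

Finally, fix a Euclidean norm on $V$ and a function
$\beta\in C_c^\infty(0,\infty)$ with $\int\beta(t)\,dt/t=1$. Any $f$ that is
homogeneous of degree $-c$ is the image under $\mu$ of $\beta(|v|)f(v)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:P}}

The induction step is the following proposition.

\begin{prpt}\label{prop:step}
Assume that Theorem~\ref{thm:P} holds for every pair whose first member is
$G_0$, and for every Weil representation of such a pair. Then it holds for
$(G,H)$.
\end{prpt}

We keep this assumption in the next two lemmas, which treat the two ends of
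\eqref{eq:filtration}. We start with the subspace.

\begin{lemt}\label{lem:sub}
If $\sigma$ is irreducible and $k$ is large, then
$C(\fs,\Omega^k\otimes\sigma)^M$ is good.
\end{lemt}

\begin{proof}
As $\sigma$ is irreducible, $N$ acts trivially on it and $E$ acts by a scalar.
We remove $E$, $\fg_2$ and $\fg_1$ in turn.

\smallskip
\emph{Step 1: the element $E$.}
By Schur's lemma $E$ acts on $\Omega_0$ by a scalar, and it is diagonalizable
on $\wedge^\bullet\fs'$. It acts on $V$ by $-1$. By \eqref{eq:action}, its
action on
\[
C(\fs',\Omega^k\otimes\sigma)=
S_k(V,\wedge^\bullet\fs'\otimes\Omega_0\otimes\sigma)
\]
is therefore a finite direct sum of operators $\vartheta+c$, with constants $c$
independent of $k$. Take $k$ so large that $k+\Re c>0$ for all of them.

The formulas \eqref{eq:action} also define an action on
$C^\infty(V\setminus0,\Omega_0)$. The direct sum of the maps $\mu$ is
$\phi\mapsto\int_\BR\exp(sE)\phi\,ds$. It commutes with the differential and
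with $M\times H$, because $\exp(sE)$ does. So Lemmas~\ref{lem:mellin}
and~\ref{lem:koszul}(1) give a quasi-isomorphism
\begin{equation}\label{eq:step1}
C(\fs,\Omega^k\otimes\sigma)\longrightarrow
C\big(\fs',C^\infty(V\setminus0,\Omega_0)\otimes\sigma\big)^E,
\end{equation}
where the superscript denotes the kernel of $E$.

\smallskip
\emph{Step 2: the ideal $\fg_2$.}
Let $\CN$ be the set of non-zero isotropic vectors in $V$. We claim that
restriction to $\CN$ gives a quasi-isomorphism
\begin{equation}\label{eq:step2}
C\big(\fs',C^\infty(V\setminus0,\Omega_0)\otimes\sigma\big)^E\longrightarrow
C\big(\fs'/\fg_2,C^\infty(\CN,\Omega_0)\otimes\sigma\big)^E.
\end{equation}
Let $\Sigma$ be a Euclidean unit sphere in $V$. Homogeneous functions of a
given degree correspond bijectively to their restrictions to $\Sigma$, and
$\fs'$ acts pointwise in $v$. So \eqref{eq:step2} is identified with the map
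\[
C\big(\fs',C^\infty(\Sigma,\Omega_0)\otimes\sigma\big)\longrightarrow
C\big(\fs'/\fg_2,C^\infty(\Sigma\cap\CN,\Omega_0)\otimes\sigma\big).
\]

Let $z_1,\dots,z_r$ be a basis of $\fg_2$. Then $z_j$ acts by multiplication by
$\ri q_j$, where $q_j(v)=\frac12\langle z_jv,v\rangle$. By
Lemma~\ref{lem:linear}(1), the differentials $dq_j=\langle z_jv,\cdot\rangle$
are linearly independent at every $v\ne0$. At a common zero of
$q_1,\dots,q_j$, the first $j$ of them vanish in the radial direction, so they
remain independent on the tangent space of $\Sigma$. Thus each
$\Sigma_j=\Sigma\cap\{q_1=\dots=q_j=0\}$ is a compact manifold, and $0$ is a
regular value of $q_j$ on $\Sigma_{j-1}$. By Lemma~\ref{lem:linear}(2),
$\Sigma_r=\Sigma\cap\CN$. Now \eqref{eq:had2} shows that $z_1,\dots,z_r$ is a
regular sequence on $C^\infty(\Sigma,\Omega_0)\otimes\sigma$, with quotient
$C^\infty(\Sigma\cap\CN,\Omega_0)\otimes\sigma$. The claim follows from
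Lemma~\ref{lem:koszul}(2).

The maps \eqref{eq:step1} and \eqref{eq:step2} are continuous and
$M\times H$-equivariant. Taking $M$-invariants, we obtain a quasi-isomorphism
\begin{equation}\label{eq:cone}
C(\fs,\Omega^k\otimes\sigma)^M\longrightarrow
C\big(\fs'/\fg_2,C^\infty(\CN,\Omega_0)\otimes\sigma\big)^R.
\end{equation}
If $\CN$ is empty, the source is exact and the lemma is proved.

\smallskip
\emph{Step 3: the ideal $\fg_1$ of $\fs'/\fg_2$.}
Fix $y\in\CN$, and let $Q\subset H$ be the parabolic subgroup stabilizing the
line $Dy$. Let $\Gamma$ be the stabilizer of $y$ in $R\times H$. Since $R/M_0$
acts simply transitively on $Dy\setminus0$, projection to $H$ identifies
$\Gamma/M_0$ with $Q$. Let $\fs'/\fg_2=\fs_0\ltimes\fg_1$ and $\Gamma$ act on
$\Omega_0$ by the formulas \eqref{eq:action} at the point $v=y$. Then
\[
B_0=C(\fs'/\fg_2,\Omega_0\otimes\sigma)^{M_0}
\]
is a complex of representations of $\Gamma/M_0=Q$. The group $H$ is transitive
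on $\CN$, by Witt's theorem in Type~I and obviously in Type~II. So
$\CN=(R\times H)/\Gamma$, and the map $f\mapsto\big(h\mapsto(hf)(y)\big)$
identifies the target of \eqref{eq:cone} with $\Ind_Q^HB_0$. It respects the
differentials because these act pointwise and commute with $H$.

An element $b\in\fg_1$ acts on $\Omega_0$ by $-d\rho_0(by)$. By
Lemma~\ref{lem:linear}(1), the map $b\mapsto by$ identifies $\fg_1$ with the
isotropic subspace $\BY=W_0\otimes y$ of $\BW_0$. Let $H_1$ be the stabilizer
of $y$ in a Levi subgroup of $Q$. Then $(G_0,H_1)$ is the pair obtained from
$(G_0,H)$ on replacing $V$ by $y^\perp/Dy$ in Type~I, and by $V/Dy$ in Type~II.
Its symplectic space is $\BY^\perp/\BY$.

Apply Lemma~\ref{lem:mixed} to $\BY\subset\BW_0$. It shows that a basis of
$\fg_1$ is a regular sequence on $\Omega_0$. It also shows that the quotient
$\Omega_1=\Omega_0/\fg_1\Omega_0$ is a Weil representation of $G_0\times H_1$,
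on which the unipotent radical of $Q$ acts trivially. By
Lemma~\ref{lem:koszul}(2), the $Q$-equivariant surjection
\[
B_0\longrightarrow B_1=C(\fs_0,\Omega_1\otimes\sigma)^{M_0}
\]
has exact kernel. As $\Ind_Q^H$ is exact, the map
$\Ind_Q^HB_0\to\Ind_Q^HB_1$ is a quasi-isomorphism.

Both $H_1$ and the unipotent radical of $Q$ fix $y$, so they act on $B_1$
through $\Omega_1$ alone. By assumption, the homology groups of $B_1$ are
Casselman--Wallach representations of $H_1$. They are representations of the
Levi quotient of $Q$, which contains $H_1$, so they are admissible and of
finite length for that group as well. The boundaries in $B_1$ are closed, so
exactness gives $\oH_i(\Ind_Q^HB_1)=\Ind_Q^H\oH_i(B_1)$. Hence $\Ind_Q^HB_1$ is
good by Lemma~\ref{lem:CW}(2).

We have constructed a continuous $H$-equivariant quasi-isomorphism from
$C(\fs,\Omega^k\otimes\sigma)^M$ to the good complex $\Ind_Q^HB_1$.
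Lemma~\ref{lem:LES}(1) completes the proof.
\end{proof}

The quotient in \eqref{eq:filtration} needs no calculation.

\begin{lemt}\label{lem:quot}
For every $k$, the complex $C(\fs,J_k\otimes\Omega_0\otimes\sigma)^M$ is good.
\end{lemt}

\begin{proof}
We have $\fs=\fs_0\ltimes\fr$, where $\fr=\BR E\oplus\fg_1\oplus\fg_2$. Filter
the complex by the degree in $\wedge^\bullet\fr$. The filtration is finite. Up
to a shift, its $j$-th graded piece is the space of $M$-invariants in
\[
C(\fs_0,\Omega_0\otimes\wedge^j\fr\otimes\sigma)^{M_0}\otimes J_k,
\]
because $G_0$ acts trivially on $J_k$. The displayed complex is good, by
Lemma~\ref{lem:CW}(2) and the assumption applied to the finite-dimensional
representation $\wedge^j\fr\otimes\sigma$ of $P_0$. Its $M$-invariants form a
direct summand, so they are good too. Now apply Lemma~\ref{lem:LES}(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
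By Lemma~\ref{lem:LES}(2) and induction on $\dim\sigma$, we may assume that
$\sigma$ is irreducible. For large $k$, the sequence \eqref{eq:filtration}
exhibits $C(\fs,\Omega\otimes\sigma)^M$ as an extension of the good complexes
in Lemmas~\ref{lem:sub} and~\ref{lem:quot}. It is good by
Lemma~\ref{lem:LES}(2).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:P} and~\ref{thm:main}]
We prove Theorem~\ref{thm:P} for all pairs and all Weil representations by
induction on $\dim A$. If $\dim A=0$, then $G$ is compact and
Lemma~\ref{lem:compact} applies. Otherwise $\dim A_0=\dim A-1$, and
Proposition~\ref{prop:step} gives the induction step. Theorem~\ref{thm:main}
then follows from Proposition~\ref{prop:reduction}.
\end{proof}

\end{document}
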